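\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Log}{Log}
\newcommand{\head}[1]{\medskip\noindent\textbf{\underline{#1}.}}
\newcommand{\subhead}[1]{\smallskip\noindent\textbf{#1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\title{Counting generating sets of permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
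\maketitle

\begin{abstract}
We give a deterministic algorithm that finds the exact number of generating
$d$-tuples of any permutation group of degree $n$ in time
$n^{O(\log n)}d^{O(1)}$. Under the Satisfiability Hypothesis, the exponent
$\log n$ cannot be replaced by any smaller power of $\log n$, even for
generating sets of minimum size. For the symmetric and alternating groups of
almost all degrees we obtain a formula that can be evaluated in polynomial time.
\end{abstract}

\section{Introduction}\label{sec:intro}
Holt and Tracey show in \cite{HT} that a generating set of the least possible
size $d(G)$ in a group $G\le\Sym(n)$ can be found in expected time polynomial
in $n$. Their method, which randomises that of Lucchini and
Thakkar~\cite{LucTha}, lifts generators down a chief series, and its analysis
rests on a lower bound for the proportion of lifts that succeed. Here we
calculate these proportions exactly, and so solve the corresponding counting
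problem. Following P.~Hall~\cite{PHall}, we write $\phi_G(d)$ for the number of
$d$-tuples that generate $G$, and $\mu$ for the M\"obius function of the
subgroup lattice.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which, given $G\le\Sym(n)$ and $d\ge1$,
computes $\phi_G(d)$ in time $n^{O(\log n)}d^{O(1)}$. The number of generating
sets of size $d(G)$, and the M\"obius number $\mu(1,G)$, can be computed in
time $n^{O(\log n)}$.
\end{theorem}

Although one smallest generating set can be found in expected polynomial time,
the running time in Theorem~\ref{thm:main} is probably close to optimal.

\begin{theorem}\label{thm:lower}
Suppose that, for some $\eta\in(0,1)$, the generating sets of size $d(G)$ of
groups $G\le\Sym(n)$ can be counted in time $n^{O((\log n)^{1-\eta})}$. Then,
for some $\eta'>0$, the satisfying assignments of a $3$-CNF formula with $m$
clauses can be counted in time $2^{O(m^{1-\eta'})}$.
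\end{theorem}

This conclusion would contradict the Satisfiability Hypothesis of Stearns and
Hunt~\cite{SH}, which is not affected by the recent refutations of the
Exponential Time Hypothesis; see \cite{MIT}. Under that hypothesis, then, our
problem has complexity $n^{(\log n)^{1+o(1)}}$. By comparison, counting the
conjugacy classes of a permutation group is $\#\mathsf P$-hard; see
\cite[Section 1.3]{PakZhang}.

Hall's formula $\phi_G(d)=\sum_{H\le G}\mu(H,G)|H|^d$ may have
$2^{\Theta(n^2)}$ terms. Gasch\"utz~\cite{Gas} gave an efficient formula for
soluble groups, and Detomi and Lucchini~\cite{DL1} reduced the general problem
to groups with a unique minimal normal subgroup. But we know of no earlier
method that is faster than exponential even for $G=\Sym(n)$ and $d=2$. This case
is the exact form of Netto's problem, for which there are very precise asymptotic
results~\cite{Dix1,Dix2}. For most $n$ our method simplifies as follows.

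\begin{theorem}\label{thm:sym}
For all $n$ outside a set of density zero, and all $d\ge1$, the numbers
$\phi_{A_n}(d)$ and $\phi_{\Sym(n)}(d)$ are given by the formulae
\eqref{eq:generic} below, which can be evaluated in time polynomial in $n$
and $d$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three parts. The first expresses the
contribution of a non-abelian chief factor in terms of almost simple groups
(Lemma~\ref{lem:nonab}); the leading term of this expression is due to
Jim\'enez-Seral~\cite{JS}. The second deals with classical groups by cancelling
all subgroups that are not completely reducible. (Invariant subspaces are also
used to study $\mu$ in work of Shareshian and of Dalla Volta and Di Gravina; see
\cite{DVDG}.) The third deals with alternating groups. We calculate a
coefficient of the logarithm of the probabilistic zeta function of a free group
in two ways: from M.~Hall's recursion~\cite{MHall}, and from the factorisation
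over chief factors and crowns of Brown~\cite{Brown} and Detomi and
Lucchini~\cite{DL1,DL2}. The number that we want is the only unknown in the
resulting equation. To separate $A_n$ from $\Sym(n)$ we have to keep track of
signs of permutations, so we prove the factorisation in this refined form.
Theorems~\ref{thm:main} and~\ref{thm:sym} depend on the classification of finite
simple groups.

\section{Definitions and preliminary results}\label{sec:defs}
Groups act on the left, logarithms are to base $2$, and $n\ge2$. We write
$\one(\mathcal P)$ for the truth value of a statement $\mathcal P$, and
$\fix(H,\Omega)$ for the number of points of $\Omega$ fixed by $H$. A
\emph{supplement} to $N\trianglelefteq G$ is a subgroup $B$ with $BN=G$. Put
$$P_{G,N}(d):=\sum_{BN=G}\mu(B,G)\,|G:B|^{-d}.$$
If $g_1,\ldots,g_d$ generate $G$ modulo $N$ then, by M\"obius inversion,
$P_{G,N}(d)$ is the proportion of $(n_1,\ldots,n_d)\in N^d$ for which the
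$g_in_i$ generate $G$. In particular $\phi_G(d)=|G|^dP_{G,G}(d)$.

Let $R(G)$ be the commutative $\Q$-algebra with basis $[m,\chi]$, for integers
$m\ge1$ and $\chi\in\Hom(G,\{\pm1\})$, and with multiplication
$$[m,\chi]\,[r,\psi]=[mr,\chi^r\psi^m].$$
For a non-empty finite $G$-set $\Omega$ let $[\Omega]:=[|\Omega|,\sgn_\Omega]$,
so that $[\Omega\times\Omega']=[\Omega][\Omega']$. A normal subgroup is
regarded as a $G$-set under conjugation, and $R(G/N)$ as a subalgebra of $R(G)$.
We define
$$E_{G,N}:=\sum_{BN=G}\mu(B,G)\,[G/B]\in R(G).$$
The homomorphism $[m,\chi]\mapsto m^{-d}$ sends $E_{G,N}$ to $P_{G,N}(d)$.

For $r\ge2$, the signs of $(y_1,\ldots,y_r)\sigma\in\Sym(m)\wr\Sym(r)$ on $mr$
points and on $m^r$ points are
\begin{equation}\label{eq:sign}
\sgn(\sigma)^m\prod_i\sgn(y_i)\qquad\text{and}\qquad
\sgn(\sigma)^{m^{r-1}(m-1)/2}\prod_i\sgn(y_i)^{m^{r-1}}.
\end{equation}
So, if $K\le G$ and $X$ is a $K$-set, then $[\Ind_K^GX]$ and $[\Coind_K^GX]$ can
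be calculated from $[X]$. Here $\Coind_K^GX$ is the set of $K$-maps
$\omega:G\to X$, with $(g\omega)(x)=\omega(xg)$. It has $|X|^{|G:K|}$ points and,
if $KH=G$, then $\fix(H,\Coind_K^GX)=\fix(H\cap K,X)$.

\begin{lemma}\label{lem:basic}
Let $N\le M$ be normal subgroups of a finite group $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_{G,M}=E_{G/N,M/N}\,E_{G,N}$.
\item Let $\Omega_i$ be $G$-sets on which $N$ is transitive, and suppose that
$\sum_ic_i\fix(H,\Omega_i)=\one(H=G)$ for all supplements $H$ to $N$. Then
$E_{G,N}=\sum_ic_i|\Omega_i|[\Omega_i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $A$ run over the subgroups containing $N$, and $B$ over the supplements
to $N$. For $U\le G$ we have
$$\sum_{A\cap B\ge U}\mu(A,G)\mu(B,G)=\one(UN=G)\sum_{B\ge U}\mu(B,G)=\one(U=G).$$
Hence $\mu(H,G)=\sum_{A\cap B=H}\mu(A,G)\mu(B,G)$. If $A\cap B=H$ then
$G/H\cong G/A\times G/B$, because $AB=G$. Also $HN=A$, so $HM=G$ if and only if
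$AM=G$.

(ii) The point stabilisers $G_\omega$ are supplements, and
$\fix(H,\Omega_i)=\sum_{\omega\in\Omega_i}\one(H\le G_\omega)$. So M\"obius
inversion gives $\mu(B,G)=\sum_ic_i|\{\omega\in\Omega_i:G_\omega=B\}|$ for each
supplement $B$.
\end{proof}

From now on $S$ denotes a non-abelian finite simple group. We identify $N=S^b$
with its group of inner automorphisms, and call a homomorphism
$\lambda:W\to\Aut(N)$ \emph{full} if $N$ is a minimal normal subgroup of
$\lambda(W)$.

\begin{lemma}\label{lem:full}
Let $W=W_0>W_1>\cdots>W_u=1$ be a chief series. Then the full homomorphisms
$W\to\Aut(N)$ correspond bijectively to the pairs consisting of an index $i$ and
an isomorphism $W_i/W_{i+1}\to N$.
\end{lemma}
\begin{proof}
Such an isomorphism turns the conjugation action on $W_i/W_{i+1}$ into a full
homomorphism. Conversely, if $\lambda$ is full, then there is a unique $i$ with
$\lambda(W_i)\ne1=\lambda(W_{i+1})$. As $N$ is the only minimal normal subgroup
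of $\lambda(W)$, we see that $\lambda$ induces an isomorphism $W_i/W_{i+1}\to N$,
and that it arises from this isomorphism.
\end{proof}

Let $\deg S$ be the least index of a proper subgroup of $S$. If $S$ is a section
of $\Sym(n)$ then $\deg S\le n$, by \cite{KovPra}. We need the following known
results.

\begin{enumerate}[label=(F\arabic*)]
\item A random pair generates $S$ with probability at least $53/90$ \cite{MQR},
and $(\deg S)^2\le|S|$ \cite{Lev}. The tables in \cite[Chapter 5]{KL} and
\cite[Table 4]{GMPS} show that $|\Out(S)|=O(\log\deg S)$, and that $O(\log t)$
groups have $\deg S=t$. If $S$ is classical, then its natural module has
$(\deg S)^{O(1)}$ elements, and $|S|\le(\deg S)^{O(\log\deg S)}$. If $S$ is
neither alternating nor classical of dimension greater than $8$, then
$|S|\le(\deg S)^{O(1)}$.
\item $\Sym(m)$ has $2^{O(m^2)}$ subgroups \cite{Pyb1}, and $m^{O(\log m)}$
conjugacy classes of primitive subgroups \cite{PybSha}.
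\item A primitive group of degree $m$ has at most $\log m$ non-abelian
composition factors, and the product of the orders of its abelian composition
factors is at most $m^4$ \cite[Theorem 2.10]{Pyb2}.
\item If $k\ge10$ and $1\le r\le k/2$, then a subgroup of index less than
$\frac12\binom kr$ in $A_k$ or $\Sym(k)$ stabilises a set of fewer than $r$
points and contains the alternating group on its complement
\cite[Theorem 5.2A]{DM}.
\end{enumerate}

\begin{lemma}\label{lem:cr}
Let $V$ be a finite vector space over a prime field. The completely reducible
subgroups of $\GL(V)$ can be listed in time $|V|^{O(\log|V|)}$. If $A_k$ is a
section of $\GL(V)$, then $k=O(\log|V|)$.
\end{lemma}
\begin{proof}
We first bound the number of completely reducible subgroups $H$. Each is a
subdirect subgroup of a product $D=H_1\times\cdots\times H_r$, where
$V=\bigoplus V_j$ and $H_j\le\GL(V_j)$ is irreducible. The groups
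$V_j\rtimes H_j$ are primitive, so by (F2) there are $|V|^{O(\log|V|)}$
possibilities for $D$. By (F3), the product of the orders of the abelian
composition factors of $D$ is at most $|V|^4$, and $D$ has composition length
$\ell\le5\log|V|$. The same bounds hold for $H$, so $d(H)\le2\ell$.

Fix $D$ and a chief series $D=D_0>D_1>\cdots$ that refines the product. Suppose
that $HD_i/D_i$ is known, and let $A=D_i/D_{i+1}$. Since $H$ and $D$ induce the
same automorphisms of $A$, the group $HD_{i+1}/D_{i+1}$ is either the full
inverse image of $HD_i/D_i$ or a complement to $A$ in it. If $A$ is abelian,
there are at most $|A|^{2\ell}$ complements. If $A\cong S^b$, the complement is
determined by the full homomorphism $HD_i/D_i\to\Aut(A)$ that it defines. By
Lemma~\ref{lem:full} there are at most $\ell\,|\Aut(A)|\le\ell\,|A|^2\,b!$ of
these. So the number of $H$ for this $D$ is at most
$2^\ell|V|^{8\ell}\ell^\ell|D|^2\ell!=|V|^{O(\log|V|)}$.

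By Clifford's theorem, if $H\ne1$ then a maximal normal subgroup of $H$ is
completely reducible, and it generates $H$ together with two further elements.
So we obtain the list by starting from the trivial group, repeatedly adjoining
pairs of elements in all possible ways, and keeping only completely reducible
groups.

Finally, let $r\in\{2,3\}$ differ from the characteristic. A Sylow $r$-subgroup
of $\GL(V)$ is completely reducible, so has order at most $|V|^4$, whereas one of
$A_k$ has order at least $2^{\lfloor k/4\rfloor}$.
\end{proof}

\section{The algorithm}\label{sec:algo}
By Lemma~\ref{lem:basic}(i), $E_{G,M}$ and $P_{G,M}(d)$ are products with one
term for each factor below $M$ in a chief series through $M$. We refer to the
calculation of one such term as a \emph{lifting step}. In describing it we pass
to a quotient, and so assume that $N$ is a minimal normal subgroup of $G$.

\head{The lifting step when $N$ is abelian}
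The proper supplements are the complements, and these are maximal subgroups. If
there are $z$ of them, then $P_{G,N}(d)=1-z|N|^{-d}$. The action on the cosets
of a complement is an affine action on $N$. When $|N|>2$ the translations are
even, so $E_{G,N}=1-z[N]$. When $|N|=2$ we have $E_{G,N}=1-\sum[2,\chi]$, summed
over the $\chi$ that are non-trivial on $N$.

\head{The lifting step when $N$ is non-abelian}
Here we use the following notation.

\begin{notation}\label{not:1}
Let $N=S_1\times\cdots\times S_b$ with $S_1=S$, let $J:=N_G(S_1)$, and let
$\alpha:J\to\Aut(S)$ be the conjugation action. Bars denote images in $\Out(S)$.
A pair $(K,\theta)$ is \emph{admissible} if $J\le K\le G$ and
$\theta:K\to\Out(S)$ is a homomorphism extending $\bar\alpha$. For such a pair,
put $c:=|G:K|$, let $Y\le\Aut(S)$ be the inverse image of $\theta(K)$, and let
$\mathcal H$ be the set of full homomorphisms $K/N\to\Aut(S)$ that lift $\theta$.
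\end{notation}

We attach two kinds of set to an admissible pair. For $\lambda\in\mathcal H$,
let $S_\lambda$ be the set $S$ with the $J$-action
$j\cdot s=\alpha(j)s\lambda(j)^{-1}$. Let $\Delta$ be the set of functions
$f:K\to Y$ with
$$f(1)=1,\qquad f(jx)=\alpha(j)f(x),\qquad\overline{f(x)}=\theta(x)
\qquad(j\in J,\ x\in K).$$
Then $|\Delta|=|S|^{|K:J|-1}$. For any $Y$-set $X$, the group $K$ acts on
$\Delta\times X$ by
$$g(f,\xi)=(gf,f(g)\xi),\qquad\text{where }(gf)(x)=f(xg)f(g)^{-1}.$$
Put $\Omega(X):=\Coind_K^G(\Delta\times X)$, which has $|S|^{b-c}|X|^c$ points.
By \eqref{eq:sign}, there is an explicit linear map $\Psi:R(Y)\to R(G)$ with
$\Psi([X])=|X|^{-1}|\Omega(X)|\,[\Omega(X)]$.

\begin{lemma}\label{lem:nonab}
With the sums taken over all admissible pairs, we have
\begin{align}
E_{G,N}&=\sum_{(K,\theta)}\mu(J,K)\Big(\Psi(E_{Y,S})
 -|S|^{b-1}\sum_{\lambda\in\mathcal H}[\Coind_J^GS_\lambda]\Big),\label{eq:E}\\
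P_{G,N}(d)&=\sum_{(K,\theta)}\mu(J,K)\bigg(
 \frac{P_{Y,S}(1+c(d-1))}{|S|^{(b-c)(d-1)}}
 -\frac{|\mathcal H|}{|S|^{1+b(d-1)}}\bigg).\label{eq:P}
\end{align}
\end{lemma}
\begin{proof}
It is enough to prove \eqref{eq:E}, and we use Lemma~\ref{lem:basic}(ii). Fix
$(K,\theta)$, and let $U$ run over the supplements to $S$ in $Y$.

We first check transitivity. Identify $(f,s)\in\Delta\times S$ with the function
$x\mapsto f(x)s$. Then $g\in N$ multiplies the value at $x$ on the left by
$\alpha(xgx^{-1})$. This depends only on the component of $g$ in $x^{-1}S_1x$,
and these factors are distinct as $x$ runs over a right transversal of $J$ in
$K$. So $N$ is transitive on $\Delta\times S$, and hence on $\Delta\times Y/U$.
It acts through the $K$-conjugates of $S_1$, which form a block for the action
of $G$ on the $S_i$. So $N$ is transitive on $\Omega(Y/U)$, and similarly on
$\Coind_J^GS_\lambda$.

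Now let $HN=G$, so that $K=J(H\cap K)$. Let $\mathcal B$ be the set of
homomorphisms $\beta:H\cap K\to Y$ that lift $\theta$ and agree with $\alpha$ on
$H\cap J$. A function $f\in\Delta$ is fixed by $H\cap K$ if and only if
$f(xh)=f(x)f(h)$ for all $x\in K$ and $h\in H\cap K$. So the fixed functions are
those given by $f(jh)=\alpha(j)\beta(h)$ with $\beta\in\mathcal B$, and
$$\fix(H,\Omega(Y/U))=\sum_{\beta\in\mathcal B}\fix(\beta(H\cap K),Y/U).$$
Each $\beta(H\cap K)$ supplements $S$, and $\mu(U,Y)$ is constant on conjugacy
classes. Therefore $\sum_U\mu(U,Y)|Y:U|^{-1}\fix(H,\Omega(Y/U))$ is the number of
surjective $\beta\in\mathcal B$.

For such $\beta$, the group $\beta(H\cap N)=\alpha(H\cap N)$ is normal in $Y$, so
is $1$ or $S$. Since $(H\cap K)/(H\cap N)\cong K/N$, the surjective $\beta$ that
are trivial on $H\cap N$ correspond to the $\lambda\in\mathcal H$ that agree with
$\alpha$ on $H\cap J$. A point $s\in S_\lambda$ is fixed by $H\cap J$ exactly when
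$s\lambda s^{-1}\in\mathcal H$ has this property. We conclude that
\begin{equation}\label{eq:bracket}
\sum_U\frac{\mu(U,Y)}{|Y:U|}\fix(H,\Omega(Y/U))
-\frac1{|S|}\sum_{\lambda\in\mathcal H}\fix(H,\Coind_J^GS_\lambda)
\end{equation}
is $|\mathcal B|$ if $\alpha(H\cap N)=S$, and is $0$ otherwise.

It remains to show that multiplying \eqref{eq:bracket} by $\mu(J,K)$ and summing
over $(K,\theta)$ gives $\one(H=G)$. We may assume that $\alpha(H\cap N)=S$. Let
$M$ be the kernel of $\alpha$ on $H\cap N$. For fixed $K$, the sum of
$|\mathcal B|$ over $\theta$ is the number of extensions of $\alpha|_{H\cap J}$
to a homomorphism $H\cap K\to\Aut(S)$. An extension exists if and only if
$H\cap K$ normalises $M$, and it must then be the action on
$(H\cap N)/M\cong S$. So the total is
$$\sum_{J\le K\le N_H(M)N}\mu(J,K)=\one(N_H(M)=H\cap J).$$
The $H$-conjugates of $M$ are the kernels of the $b$ projections of the subdirect
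product $H\cap N$. These are distinct if and only if $H\cap N=N$; that is, if and
only if $H=G$.
\end{proof}

So everything is reduced to almost simple groups $Y$ whose socle $S$ has
$\deg S\le n$. We call such an $S$ \emph{large} if $S=A_k$ with $k>C\log n$, and
\emph{small} otherwise. Here $C\ge10$ is an absolute constant, to be chosen in
Section~\ref{sec:proof}.

\head{Almost simple groups with small socle}
We tabulate all of the elements $E_{Y,S}$ with $S$ small, in order of increasing
$|S|$. Unless $S$ is classical of dimension greater than $8$, we list the
subgroups of $Y$ and use the definition.

In the remaining case we can write $Y=\Gamma/Z$, where $\Gamma\le\GL(V)$ is
irreducible over the prime field and $|V|\le n^{O(1)}$. Indeed, by
\cite[Theorem 2.1.4]{KL}, we can take $\Gamma$ to be a group of semilinear maps
of the natural module and $Z$ to be the scalars, except when $S$ is linear and
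$Y$ involves the graph automorphism. In that case we use the sum of the natural
module and its dual. Write $\widehat H$ for the inverse image in $\Gamma$ of
$H\le Y$.

The group $Y$ permutes the chains $\sigma:0=V_0<\cdots<V_{l(\sigma)}=V$ of
$Z$-submodules. Let $w(H):=\sum_{\sigma:H\le Y_\sigma}(-1)^{l(\sigma)}$, which
is the M\"obius number of the lattice of $\widehat H$-submodules. If $w(H)\ne0$
then $V$ is a sum of minimal submodules. Conversely, in that case the lattice is
a product of lattices of subspaces, so $w(H)\ne0$. Thus $w(H)\ne0$ if and only if
$\widehat H$ is completely reducible, and in particular $w(Y)\ne0$.

By M\"obius inversion,
$\sum_{\sigma:Y_\sigma=B}(-1)^{l(\sigma)}=\sum_{H\ge B}\mu(B,H)w(H)$.
Multiplying by $[Y/B]$ and summing over the supplements $B$ to $S$, we get
\begin{equation}\label{eq:classical}
w(Y)E_{Y,S}=\sum_{Y_\sigma S=Y}(-1)^{l(\sigma)}[Y/Y_\sigma]
-\sum_{\substack{H<Y\\HS=Y}}w(H)\Ind_H^YE_{H,H\cap S}.
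\end{equation}
We list the $H$ with $w(H)\ne0$ by Lemma~\ref{lem:cr}, and calculate
$E_{H,H\cap S}$ by lifting steps. Since $H\cap S<S$, these involve only simple
groups of order less than $|S|$.

\head{Almost simple groups with large socle}
Let $k\ge5$, and let $F$ be free of rank $d$. We work in $R(F)$ modulo the ideal
spanned by the $[m,\chi]$ with $m\nmid k$, and we do the same for other groups.
If $E-1$ is a combination of the $[m,\chi]$ with $m>1$, then $E-1$ is nilpotent,
so the formal logarithm $\Log E$ is defined. Let $\Lambda(E)$ be the sum of the
coefficients of the $[k,\chi]$ in $-\Log E$, and let $\Lambda^+(E)$ be the
coefficient of $[k,1]$. Both functions turn products into sums, and neither is
changed by inflation from a quotient group. We shall evaluate them in two ways at
$$\Xi:=\sum_{K\le F,\ |F:K|\text{ divides }k}\mu(K,F)\,[F/K].$$

\subhead{The first evaluation}
Let $u_m:=[m,1]$, and let $v_m$ be the average of the $[m,\chi]$ over all
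$\chi$. Then $u_mu_r=u_{mr}$ and
$$v_mu_r=\begin{cases}u_{mr}&\text{if $r$ is even,}\\v_{mr}&\text{otherwise,}\end{cases}
\qquad
v_mv_r=\begin{cases}u_{mr}&\text{if $m$ and $r$ are even,}\\v_{mr}&\text{otherwise.}\end{cases}$$
If $u_k$ and $v_k$ have coefficients $\rho$ and $\rho'$ in $-\Log\Xi$, then
$\Lambda(\Xi)=\rho+\rho'$ and $\Lambda^+(\Xi)=\rho+2^{-d}\rho'$. By
\cite{MHall}, the number $a_m(d)$ of subgroups of index $m$ in $F$ satisfies
$$a_m(d)=m\,(m!)^{d-1}-\sum_{i=1}^{m-1}((m-i)!)^{d-1}a_i(d).$$

\begin{lemma}\label{lem:rec}
We have $\Xi=\sum_{m\mid k}\big(y_mu_m+(x_m-y_m)v_m\big)$, where $x_1=y_1=1$
and, for $m>1$,
$$\sum_{r\mid m}x_r\,a_{m/r}(1+r(d-1))=0,\qquad
\sum_{r\mid m,\ m/r\text{ odd}}y_r=\sum_{r\mid m,\ m/r\text{ even}}x_r.$$
\end{lemma}
\begin{proof}
The group $\Aut(F)$ fixes $\Xi$ and is transitive on the non-trivial $\chi$. So
$\Xi$ has the stated form with $x_m=\sum\mu(K,F)$ and
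$y_m=\sum\mu(K,F)\sgn_{F/K}(f)$, where $K$ runs over the subgroups of index $m$
and $f$ is a free generator. If $|F:H|=m>1$ then $\sum_{K\ge H}\mu(K,F)=0$.
Summing over $H$ gives the first recurrence, because a subgroup of index $r$ is
free of rank $1+r(d-1)$.

Let $g$ be an element of a free group $K$ of finite rank, with non-zero image in
$H_1(K,\F_2)$. For $i\ge2$, exactly half of the homomorphisms $K\to\Sym(i)$ send
$g$ to an even permutation. So the decomposition of actions into orbits gives
$$1+t=\exp\Big(\sum_{i\ge1}\frac{t^i}i\sum_{|K:H|=i}\sgn_{K/H}(g)\Big),$$
and the inner sum is $(-1)^{i-1}$. For $H\le K\le F$ we have
$\sgn_{F/H}(f)=\sgn_{F/K}(f)^{|K:H|}\sgn_{K/H}(g)$ by \eqref{eq:sign}, where $g$
represents the transfer of $f$ to $K$. The image of $g$ in $H_1(K,\F_2)$ is the
sum of the edges labelled $f$ in the Schreier graph, which is non-zero. So
summing $\sgn_{F/H}(f)\sum_{K\ge H}\mu(K,F)=0$ over $H$ gives the second
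recurrence.
\end{proof}

\subhead{The second evaluation}
Let $V$ run over the elementary abelian groups with $|V|^e=k$ for some integer
$e$, and $H$ over the irreducible subgroups of $\GL(V)$. Put $q:=|\End_H(V)|$ and
$z:=|Z^1(H,V)|$. Let $N$ run over the groups $S^b$ with $(\deg S)^b\le k$, and
$L$ over the subgroups of $\Aut(N)$ that have $N$ as a minimal normal subgroup.
Put
$$\gamma:=|N|\,|C_{\Out(N)}(L/N)|,\qquad\delta:=|N|^dP_{L,N}(d)/\gamma.$$
The sum over $0\le j<\delta$ of a polynomial in $j$ is a polynomial in $\delta$,
and we interpret it in this way for all rational $\delta$.

\begin{lemma}\label{lem:euler}
We have
\begin{equation}\label{eq:euler}
\begin{split}
\Lambda(\Xi)={}&\sum_{V,H}\frac{(q-1)\phi_H(d)}{|\GL(V)|}\cdot\frac{k^d-z^e}{e(q^e-1)}\\
&+\sum_{N,L}\frac{\gamma\,\phi_{L/N}(d)}{|\Aut(N)|}
\sum_{0\le j<\delta}\Lambda\big(E_{L,N}-j\gamma[N]\big).
\end{split}
\end{equation}
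The same holds for $\Lambda^+$, if the first sum is restricted to those $H$ that
act on $V^e$ by even permutations.
\end{lemma}
\begin{proof}
Let $W$ be a finite quotient of $F$ through which all homomorphisms to $\Sym(k)$
and to the groups $\Aut(N)$ factor, and fix a chief series $W=W_0>W_1>\cdots$.
Then $\Xi=E_{W,W}=\prod_iE_i$, where $E_i:=E_{W/W_{i+1},W_i/W_{i+1}}$. So
$\Lambda(\Xi)=\sum_i\Lambda(E_i)$, and likewise for $\Lambda^+$.

\emph{Abelian factors.} Such a factor contributes only if $k$ is a power of its
order. So let $V$ be an irreducible $W$-module with $|V|^e=k$, on which $W$
induces $H$. Let $i_0$ be the least $i$ such that $W_i$ centralises $V$, and put
$z_i:=|Z^1(W/W_i,V)|$ for $i\ge i_0$. No factor above $W_{i_0}$ is isomorphic to
the module $V$. Hence every cocycle on $W/W_{i_0}$ vanishes on $C_W(V)/W_{i_0}$,
and $z_{i_0}=z$. The restriction map
$$Z^1(W/W_{i+1},V)\to\Hom_W(W_i/W_{i+1},V)$$
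is $\End_H(V)$-linear, and its kernel has order $z_i$. It is non-zero exactly when
$W_i/W_{i+1}$ is isomorphic to $V$ and complemented, and in that case
$z_{i+1}=qz_i$ and there are $z_i$ complements. The last of the $z_i$ is
$|Z^1(F,V)|=|V|^d$, since $V\rtimes H$ embeds in $\Sym(k)$.

So the complemented factors isomorphic to $V$ have $z,zq,\ldots,|V|^d/q$
complements. For each of them, the part of $-\Log E_i$ involving the $[k,\chi]$
is $z_i^e[V^e]/e$. (This includes the case $|V|=2$, as then $e\ge2$.) These parts
add up to $(k^d-z^e)[V^e]/(e(q^e-1))$. Each isomorphism class of modules is
afforded by $|\GL(V)|/(q-1)$ homomorphisms $F\to\GL(V)$, so we obtain the first
sum.

\emph{Non-abelian factors.} Every set in \eqref{eq:E} with more than one point
has at least $\min\{(\deg S)^b,|S|^{b/2}\}=(\deg S)^b$ points. So only factors
isomorphic to one of our groups $N$ contribute. Fix $N$, $L$ and an epimorphism
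$\tau:F\to L/N$. There are $|N|^dP_{L,N}(d)=\gamma\delta$ full homomorphisms
that lift $\tau$. By Lemma~\ref{lem:full}, the full homomorphisms belonging to
one factor form a regular orbit of $\Aut(N)$, and so either $0$ or $\gamma$ of
them lift $\tau$. The second alternative therefore holds for exactly $\delta$
factors, which we number $0,\ldots,\delta-1$ from the top.

Let $W_i/W_{i+1}$ be factor number $j$. We identify it with $N$, put
$G:=W/W_{i+1}$ and $D:=C_G(N)$, and identify $G/D$ with $L$ by a lift of $\tau$.
Then $G$ is the fibre product of $G/N$ and $L$ over $L/N$. So the complements $B$
to $N$ with $BD=G$ correspond to the full homomorphisms $G/N\to\Aut(N)$ that lift
$\tau$, and there are $j\gamma$ of them. If $UN=UD=G$ then $U\cap N$ is normal in
$G$, so $U$ is either $G$ or one of these $B$. Hence
$$\one(U=G)=\one(UD=G)-\sum_B\one(U\le B)$$
for all supplements $U$ to $N$, and M\"obius inversion gives
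$E_i=E_{L,N}-\sum_B[G/B]$. Now $G/B\cong N$ as $B$-sets, and the perfect group $N$
acts by even permutations on both. So $E_i=E_{L,N}-j\gamma[N]$.

Summing over $L$, $\tau$ and $j$ with weight $\gamma$ counts each factor
isomorphic to $N$ exactly $|\Aut(N)|$ times. This gives the second sum.
\end{proof}

Suppose that $k\ge7$, and consider the terms with $N=A_k$. Here $L$ is $A_k$ or
$\Sym(k)$, and $\gamma=k!$. The only proper supplements of index at most $k$ are
the $k$ point stabilisers. So the contributions of these terms to $\Lambda(\Xi)$
and $\Lambda^+(\Xi)$ are
\begin{equation}\label{eq:Ak}
\frac{\phi_{A_k}(d)+\phi_{\Sym(k)}(d)}{(k-1)!}\qquad\text{and}\qquad
\frac{\phi_{A_k}(d)}{(k-1)!}.
\end{equation}

We treat the large groups $A_k$ in order of increasing $k$. We calculate
$\Lambda(\Xi)$ and $\Lambda^+(\Xi)$ by Lemma~\ref{lem:rec}, and the terms of
\eqref{eq:euler} with $N\ne A_k$ by lifting steps. Subtracting, we obtain
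$\phi_{A_k}(d)$ and $\phi_{\Sym(k)}(d)$, and hence $P_{A_k,A_k}(d)$ and
\begin{equation}\label{eq:SkAk}
P_{\Sym(k),A_k}(d)=\frac{\phi_{\Sym(k)}(d)}{(2^d-1)|A_k|^d}.
\end{equation}
In view of \eqref{eq:P}, we do this with $1+c(d-1)$ in place of $d$, for every
$c\ge1$ with $k^c\le n^n$. Finally, we apply the lifting steps to a chief series
of the input group.

\section{Proof of quasipolynomial running time}\label{sec:proof}
We now prove Theorem~\ref{thm:main}. We assume that the input group has at most
$n^2$ generators, as can be arranged in polynomial time. A quantity is called
\emph{moderate} if it is at most $n^{O(\log n)}$.

\subhead{Set-up}
In quotients of permutation groups, one can find orders, centralisers of normal
subgroups, chief series through a given normal subgroup, and the simple direct
factors of non-abelian chief factors and their isomorphism types, in
deterministic polynomial time \cite{KanLuk,Seress}. The same applies to
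presentations, with relators written as straight-line programs. It therefore
applies to the number of complements to an elementary abelian normal subgroup,
since these correspond to the solutions of a linear system
\cite[Section 7.6]{HEO}.

All of our groups are represented as permutation groups of moderate degree, so
each of these tasks has moderate cost. If $S$ is small then $|\Aut(S)|$ is
moderate, by (F1). We list $S$ from its standard generators, find its
automorphisms by trying all images of a generating pair, and use the regular
representation of $\Aut(S)$. For large $S$ we use the natural representation, and
for $\Aut(S^b)$ the imprimitive wreath product. The groups $F$ and $W$ are never
constructed.

\head{Cost of a lifting step}
The abelian case has just been dealt with. In the non-abelian case we always have
$\deg S\le n$ and $b\le n^{O(1)}$. Each $K$ is generated by $J$ and at most
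$\log b$ coset representatives, and $\theta$ is determined by their images. So
there are at most $(b\,|\Out(S)|)^{\log b}$ candidates for admissible pairs. A
candidate defines a homomorphism if and only if the corresponding subgroup of
$K\times\Out(S)$ has order $|K|$. So we can find the pairs, and the numbers
$\mu(J,K)$, at moderate cost.

If $S$ is small, then we find all isomorphisms from a given simple section to $S$
by trial. This gives $\alpha$ and, by Lemma~\ref{lem:full}, the sets
$\mathcal H$. If $S$ is large then $|\Out(S)|=2$, and $\bar\alpha$ has kernel
$S_1C_J(S_1)$. Each factor isomorphic to $S$ in a chief series of $K/N$ then
contributes $|\Aut(S)|$ or $0$ to $|\mathcal H|$, according as $\ker\theta$ is or
is not the subgroup inducing inner automorphisms on it.

So \eqref{eq:P} can be written down at moderate cost. If the group has moderate
order, then we can also list its characters $\chi$ and the sets $\Delta$ and
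$S_\lambda$. In that case $E_{G,N}$ can be calculated from the $E_{Y,S}$ at
moderate cost.

\head{Cost for small socle}
There are $n^{O(1)}$ pairs $(Y,S)$. When we list all subgroups of $Y$, either
$|Y|\le n^{O(1)}$ or $Y\le\Sym(k)$ with $k\le C\log n$. The number of subgroups
is at most $|Y|^{\log|Y|}$ or $2^{O(k^2)}$ respectively, and so is moderate.

In the classical case, $|\GL(V)|$ and the number of chains $\sigma$ are moderate,
and so is the cost of applying Lemma~\ref{lem:cr}. By the last part of that
lemma, we can choose $C$ so that no large group is a section of $\GL(V)$, either
for these $V$ or for any $V$ with $|V|\le n$. Then the lifting steps for
\eqref{eq:classical} use only earlier entries of the table. The coefficients that
occur are integers of length polynomial in $n$. So the whole table has moderate
cost.

\head{Cost for large socle}
There are $n^{O(1)}$ pairs $(k,c)$; we fix one, and put $d':=1+c(d-1)$. The groups
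$H$ in \eqref{eq:euler} are listed by Lemma~\ref{lem:cr}. There are $n^{O(1)}$
groups $N=S^b$. Since $(\deg S)^b\le n$, the group
$\Out(N)=\Out(S)\wr\Sym(b)$ acts faithfully on $b\,|\Out(S)|=O(\log n)$ points.
So by (F2) the groups $L$ can be listed at moderate cost.

The non-abelian composition factors of $H$ and $L/N$ are small, so lifting steps
give $\phi_H(d')$ and $\phi_{L/N}(d')$. To find $P_{L,N}(d')$ for $N\ne A_k$, we
need values $P_{Y,S}(1+cc'(d-1))$ with $c'\le b$. If $S=A_l$ is large, then $l<k$
and $l^{cc'}\le k^c\le n^n$, so these values are already known. The values
required for the input group will also be known, since there $b\le n$.

It remains to find $E_{L,N}$ modulo the $[m,\chi]$ with $m\nmid k$. If $S$ is
small then $|S|\le(\deg S)^{O(\log n)}$, so $|L|$ is moderate and we use
\eqref{eq:E} as it stands. If $S=A_l$ is large then $|S|>n$. So only the term
$\Psi(E_{Y,S})$ with $K=J$ survives in \eqref{eq:E}, and only the subgroups $U$ of
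index at most $n$ in $Y$ contribute to it. We apply (F4) with
$r=\lceil\log n\rceil+2$. Each such $U$ is determined by a set $I$ of fewer than
$r$ points and a subgroup of $\Sym(I)\times C_2$. By (F2), these $U$ and the
numbers $\mu(U,Y)$ can be found at moderate cost.

\head{Cost of the arithmetic}
None of the group-theoretic work depends on $d$. Its outcome is a straight-line
program of moderate length that calculates $\phi_G(d)$ from the numbers
$t_p:=p^d$, for primes $p\le n$. The program uses ring operations, rational
constants that have been computed explicitly, and divisions by the $t_p$ and by
the numbers $2^{1-c}t_2^c-1$ that come from \eqref{eq:SkAk}. Choose an integer
$M>|G|^d$ that is congruent to $1$ modulo the product of all integers by which we
have to divide. We can take $M$ to have $n^{O(\log n)}d$ bits. Running the
program modulo $M$ gives $\phi_G(d)$ in the time stated.

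For $G\ne1$, the least $d$ with $\phi_G(d)>0$ is $d(G)\le n$, and there are
$\phi_G(d)/d!$ generating sets of that size.

The functions $d\mapsto m^d$ are linearly independent, so no non-zero polynomial
vanishes at all of the points $(p^d)_p$. Hence, with the $t_p$ regarded as
indeterminates, the program calculates $\sum_H\mu(H,G)\prod_pt_p^{e_p(H)}$, where
$|H|=\prod_pp^{e_p(H)}$. Setting every $t_p$ equal to $t$ gives a polynomial of
degree at most $\log|G|$, whose coefficients have length polynomial in $n$ and
whose constant term is $\mu(1,G)$. We evaluate it at $t=2,3,\ldots$ as above,
with $M$ enlarged as necessary, and interpolate. Theorem~\ref{thm:main} is now
proved.

\section{Proof of the lower bound}\label{sec:lower}
A \emph{matrix system} is a system of equations $XAY+XB+CY+D=0$ over $\F_3$, in
each of which $X$ and $Y$ are unknown rectangular matrices, not necessarily
distinct, and $A,B,C,D$ are constant. Its \emph{size} is the number of equations
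plus the total number of rows and columns of the unknowns. Fix $\varepsilon>0$.
By Lemma~\ref{lem:matrix} in the Appendix, a $3$-CNF formula with $m$ clauses can
be converted to a matrix system of size $O(m^{1/2+\varepsilon})$ with the same
number of solutions. We encode this number in the sum over $K$ in \eqref{eq:P},
in three steps. The use of $p$-groups to represent orthogonal subspaces goes back
to Baer; see \cite{Bei} for its use in hardness proofs.

\head{From equations to subspaces}
We construct non-zero $\F_3$-spaces $V_1,\ldots,V_r$, and a family of bilinear
forms $\beta_e:V_i\times V_j\to\F_3$ for $e\in\mathcal E$, where the indices
$i\ne j$ depend on $e$. Call subspaces $U_i\le V_i$ ($1\le i\le r$)
\emph{compatible} if every $\beta_e$ vanishes on the corresponding
$U_i\times U_j$. For $\dim U=a$ let $\nu(U):=(-1)^a3^{a(a-1)/2}$, which is the
M\"obius number of the lattice of subspaces of $U$. Put
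$$\Theta(x):=\sum_{(U_i)\text{ compatible}}\ \prod_i\nu(U_i)\,x^{\dim U_i}.$$

For each unknown $p\times q$ matrix $X$, we take a space
$V_X=\F_3^p\oplus\F_3^q$ of pairs of rows $(u,u')$, a space
$V'_X=\F_3^q\oplus\F_3^p$ of pairs of columns $(v,v')$, and the non-degenerate
form $u'v-uv'$ between them. For each equation we take the form
$u'Av'+u'Bv+uCv'+uDv$ on $V_X\times V'_Y$. Lastly, for each of the spaces $V_X$
and $V'_X$, we take a new copy of the dual of its first summand, and pair it with
that space by evaluation on the first summand.

The sum of $\nu$ over all subspaces of a non-zero space is $0$. So, on summing
over the subspaces of the dual spaces, we are left in $\Theta(1)$ with only those
terms in which each $U_X\le V_X$ and $U'_X\le V'_X$ projects onto the first
summand. As $U_X$ and $U'_X$ are orthogonal, their dimensions are then exactly
$p$ and $q$, and $U_X=\{(u,uX)\}$ and $U'_X=\{(v,Xv)\}$ for a single matrix $X$.
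The remaining forms vanish precisely when the equations hold. So $\Theta(1)$ is
the number of solutions multiplied by the known non-zero constant
$\prod_X\nu(\F_3^p)\nu(\F_3^q)$.

\head{From subspaces to subgroups}
Let $Q$ be the group on $(\bigoplus_iV_i)\times\F_3^{\mathcal E}$ with product
$$(v,z)(v',z')=\big(v+v',\ z+z'+(\beta_e(v_i,v'_j))_e\big).$$
Then $|Q|=3^h$ with $h=O(m^{1/2+\varepsilon})$. The group $T:=\{\pm1\}^r$ acts on
$Q$ by automorphisms: $t$ multiplies $v_i$ by $t_i$, and $z_e$ by $t_it_j$. Put
$A:=Q\rtimes T$. The subgroups of $A$ containing $T$ are the $KT$ with $K\le Q$
invariant under $T$. Let $m_i$ be the sum of $\mu(T,KT)$ over those $K$ of order
$3^i$.

Every maximal $T$-invariant subgroup of $K$ contains the Frattini subgroup of
$K$, so $\mu(T,KT)=0$ unless $K$ is elementary abelian. In that case $K$ is the
sum of its eigenspaces. An eigenvector $(v,z)$ with $v_i\ne0$ affords the
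character $t_i$. It is therefore fixed by all $t$ with $t_i=1$, and so lies in
$V_i$. Hence $K=U_1\times\cdots\times U_r\times K_0$, with $U_i\le V_i$ and $K_0$
an invariant subspace of $\F_3^{\mathcal E}$. Such subspaces generate an
elementary abelian group if and only if the $U_i$ are compatible, and the lattice
of invariant subgroups of $K$ is then the product of those of the factors. So
\begin{equation}\label{eq:mi}
\sum_im_ix^i=\Theta(x)\prod_{i<j}\ \prod_{0\le l<h_{ij}}(1-3^lx),
\end{equation}
where $h_{ij}$ is the number of forms between $V_i$ and $V_j$. The double product
is the sum over $K_0$, evaluated by the $q$-binomial theorem. Thus the $m_i$
determine $\Theta$. Note also that $|m_i|\le3^{2h^2}$.

\head{From subgroups to generating sets}
Let $S:=M_{11}$, let $A$ act on the $b:=3^h$ cosets of $T$, and put $G_0:=S\wr A$
and $d:=2h^2+2$. Then $d(G_0)\le h+r+2\le d$. Since $\Out(S)=1$ and $A$ is
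soluble, \eqref{eq:P} gives
$$\phi_{G_0}(d)=\phi_A(d)\,|S|^{b-1}\sum_{i=0}^hm_iw_i,\qquad
w_i:=\phi_S\big(1+3^{h-i}(d-1)\big).$$
The number $\phi_A(d)$ is non-zero, and abelian lifting steps give it in time
polynomial in $b$. So do the $w_i$, because $S$ is a fixed group. By (F1),
$w_i/w_{i+1}\ge\frac12|S|^{2(d-1)}>4\cdot3^{2h^2}$. Hence
$|\sum_{j>i}m_jw_j|<w_i/2$, and $m_0,m_1,\ldots$ can be recovered in turn from
$\phi_{G_0}(d)$ by rounding.

Finally, let $G:=G_0\times C_5^d$, of degree $n=11b+5d=2^{O(h)}$. The simple
quotients of $G_0$ have order $2$ or $3$, so a tuple generates $G$ if and only if
its projections generate the two factors. So $d(G)=d$, and $G$ has
$\phi_{G_0}(d)\,|\GL(d,5)|/d!$ generating sets of that size.

The construction of $G$, and the recovery of the number of satisfying assignments
from this count, take time $2^{O(h)}$. Under the assumption of
Theorem~\ref{thm:lower}, the count itself takes time $2^{O(h^{2-\eta})}$. The
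theorem follows on choosing $\varepsilon$ with $(\frac12+\varepsilon)(2-\eta)<1$.

\section{Performance on symmetric groups}\label{sec:sym}
We have not implemented the algorithm, but Lemma~\ref{lem:euler} is easily tested
by hand. Take $k=6$ and $d=2$. Then $a_2(2)=3$, $a_3(2)=13$, $a_6(2)=3447$,
$a_3(3)=97$ and $a_2(4)=15$, so
$$(x_2,x_3,x_6)=(-3,-13,-2961),\qquad(y_2,y_3,y_6)=(1,-1,-13).$$
The coefficients of $u_6$ and $v_6$ in $-\Log\Xi$ are $0$ and $3000$, and so
$\Lambda^+(\Xi)=750$. On the right of \eqref{eq:euler}, only $L=A_5$ and $L=A_6$
contribute to $\Lambda^+$. They have $6$ and $12$ subgroups of index $6$, and
their values of $\delta$ are $19$ and $53$, the exponents of their largest
$2$-generated direct powers (compare the table in \cite[Section 5]{HT}). Indeed
$6\cdot19+12\cdot53=750$.

When $k=n\ge7$ and only $N=A_n$ contributes to \eqref{eq:euler}, we see from
\eqref{eq:Ak} that
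\begin{equation}\label{eq:generic}
\begin{split}
\phi_{A_n}(d)&=(n-1)!\,\Lambda^+(\Xi),\\
\phi_{\Sym(n)}(d)&=(n-1)!\,\big(\Lambda(\Xi)-\Lambda^+(\Xi)\big).
\end{split}
\end{equation}
By Lemma~\ref{lem:rec}, these can be evaluated in time polynomial in $n$ and $d$.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The first sum in \eqref{eq:euler} is empty unless $n$ is a prime power. The index
of a supplement to $S^b$ is the index of a subgroup of $S^b$, and so is a product
of indices of subgroups of $S$. So, if \eqref{eq:generic} fails and $n\ge7$ is not
a prime power, then $n$ is a product of indices of proper subgroups of some
$S\ne A_n$. By \cite{HPS}, the number of $n\le x$ that arise from a single index
is $O(x/\log x)$.

Let $I_S$ be the set of products of two or more indices of proper subgroups of
$S$. It has density zero, since its members involve only the primes dividing
$|S|$. Each member is divisible by a product of two indices of maximal subgroups.
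So $I_S$ has at most $x\zeta(S)^2$ members up to $x$, where $\zeta(S)$ is the sum
of the reciprocals of the distinct indices of maximal subgroups. It is therefore
enough to show that $\sum_S\zeta(S)^2$ converges.

A simple group of Lie type of rank $r$ over $\F_q$ has $O(r^6+r\log\log q)$
classes of maximal subgroups \cite[Theorem 1.2]{GLT}, and so has
$\zeta(S)\le(\log\deg S)^{O(1)}/\deg S$. In $A_l$ the intransitive maximal
subgroups contribute $O(1/l)$. By (F2) and (F4), for $l\ge10$ the others form
$l^{O(\log l)}$ classes, each of index at least
$\frac12\binom l{\lfloor l/2\rfloor}$. So $\zeta(A_l)=O(1/l)$. Since $O(\log t)$
groups have $\deg S=t$, the series converges.
\end{proof}

We do not know whether $\phi_{\Sym(n)}(d)$ can be computed in polynomial time for
every $n$.

\section{Appendix}
We prove here the encoding used in Section~\ref{sec:lower}. It relies on two known
ideas: Strassen's observation~\cite{Str} that a product of $s\times s$ matrices
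contains $s^{2-o(1)}$ independent scalar products, and the permutation network of
Bene\v s~\cite{Benes}. We assume that each clause has three literals, not
necessarily distinct, and that each variable occurs in some clause.

\begin{lemma}\label{lem:matrix}
For each $\varepsilon>0$, a $3$-CNF formula with $m$ clauses can be converted in
polynomial time to a matrix system of size $O(m^{1/2+\varepsilon})$ whose
solutions correspond bijectively to its satisfying assignments.
\end{lemma}
\begin{proof}
The equations $Z=XB$, $Z=CY$, $X=D$ and $XY=0$ all have the permitted form. With
the first two we can force a new unknown to be a block row or block column of two
given ones. We can then express $Z=X+Y$ and $Z=XY$ as
$$Z=\begin{pmatrix}X&Y\end{pmatrix}\begin{pmatrix}I\\I\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}X&Z\end{pmatrix}\begin{pmatrix}Y\\-I\end{pmatrix}=0.$$
So a calculation with $k\times k$ matrices that uses $R$ constants, sums,
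products and tests of equality yields a system of size $O(Rk)$, in which the
input determines all other unknowns.

Write $\circ$ for the coordinatewise product, and $M_s$ for the algebra of
$s\times s$ matrices over $\F_3$. By \cite{Beh}, the set $\{1,\ldots,l\}$ has a
subset $\mathcal D$ of size $l^{1-o(1)}$ with no three-term arithmetic
progression. Let $s=3l$, and consider vectors indexed by the pairs $(i,e)$ with
$1\le i\le l$ and $e\in\mathcal D$. Let $\pi_1(x)\in M_s$ have entry $x_{i,e}$ in
position $(i,i+e)$, and let $\pi_2(y)$ have entry $y_{i,e}$ in position
$(i+e,i+2e)$, with zeros elsewhere. Since $e'+e''=2e$ forces $e'=e''=e$ in
$\mathcal D$, the $(i,i+2e)$ entry of $\pi_1(x)\pi_2(y)$ is $x_{i,e}y_{i,e}$.
Taking $l$ large and discarding some coordinates, we obtain constants $s$ and
$t=2^w$ with $s\le t^{(1+\varepsilon)/2}$, and linear maps
$\pi_1,\pi_2:\F_3^t\to M_s$ and $\pi_3:M_s\to\F_3^t$, such that $\pi_1$ is
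injective and
$$\pi_3(\pi_1(x)\pi_2(y))=x\circ y.$$
This identity is inherited by tensor powers of the three maps.

Let $L$ be least with $t^L\ge3m$, and put $k:=s^L=O(m^{(1+\varepsilon)/2})$. We
represent $x\in(\F_3^t)^{\otimes L}$ by
$\pi_1^{\otimes L}(x)\in M_s^{\otimes L}=M_k$. Every linear map on $M_s$ is a sum
of at most $s^4$ maps $X\mapsto CXB$. So it can be applied to one tensor factor
of $M_k$ in $O(1)$ matrix operations, and to all factors in $O(L)$. It follows
that in $O(L)$ operations we can test whether a matrix represents a vector, and
can form the representative of $x\circ y$ from those of $x$ and $y$.

The coordinates of our vectors are indexed by strings of $wL$ bits. Complementing
a fixed bit in every index gives a linear map $x\mapsto x'$ that acts on one
tensor factor. By \cite{Benes}, every permutation of the strings is a product of
$2wL-1$ permutations, each of which can alter only one specified bit. Each of
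these acts as $x\mapsto a\circ x+(1-a)\circ x'$, for a constant $0$--$1$ vector
$a$ that can be found in polynomial time. So any permutation of the coordinates
costs $O(L^2)$ operations.

Now assign $3m$ of the coordinates to the occurrences of variables in the
formula. Let $\sigma$ permute the occurrences of each variable cyclically, and
let $\tau$ do the same for the three occurrences in each clause. Let $a^+$, $a^-$
and $a^0$ be the indicator vectors of the positive occurrences, the negative
occurrences and the unused coordinates. Put $y:=a^-\circ x+a^+\circ(1-x)$. Then
the satisfying assignments correspond to the vectors $x$ with
$$x\circ x=x,\qquad a^0\circ x=0,\qquad\sigma x=x,\qquad
y\circ\tau y\circ\tau^2y=0.$$
These conditions take $O(L^2)$ operations, so the resulting system has size
$O(kL^2)=O(m^{1/2+\varepsilon})$.
\end{proof}

\end{document}
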